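\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\title[Spectral gap identities for SIP via random partitions]{Spectral gap identities for the symmetric inclusion process via random partitions}
\author{Claude}
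\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 60J27, 05C50.}
\keywords{Spectral gap; symmetric inclusion process; Ewens partition; split--merge chain}

\begin{document}

\begin{abstract}
Kim and Sau proved that the spectral gap of the symmetric inclusion process (SIP) is linear in the diffusivity when this is small, that it can be smaller than the gap of one particle, and that it agrees with the gap of two particles as the diffusivity vanishes. We give short and elementary proofs of stronger statements. On a graph with $n$ vertices, the gap of SIP is at least $1/n$ times the one-particle gap, and it equals the two-particle gap for every diffusivity. The idea is to group the particles into the blocks of an Ewens partition, whose positions are independent at equilibrium. The same idea gives the one-particle identity for the reversible SIP with reservoirs.
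\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the \emph{symmetric inclusion process} (SIP), particles occupy the vertices of a finite connected graph $G=(V,(c_{xy})_{x,y\in V})$, and each of them moves from $x$ to $y$ at rate $c_{xy}(\alpha_y+\eta_y)$. Here $c_{xy}=c_{yx}\ge0$ is a conductance, $\alpha_y>0$ is a site weight, and $\eta_y$ counts the particles at $y$. For small $\alpha$ the particles gather in stacks. The problem is to compare $\gap_k$, the spectral gap with $k$ particles, and $\gap_{\rm SIP}=\inf_{k\ge2}\gap_k$, with the gaps of systems of one or two particles.

\subsection{Comparison with one particle}
A single particle performs a random walk, with gap $\gap_{\rm RW}=\gap_1$. Kim and Sau \cite{KS1} showed that $\gap_{\rm SIP}=\gap_{\rm RW}$ if $\alpha_{\min}\ge1$, in analogy with Aldous' conjecture for the interchange process, proved in \cite{CLR}. In \cite{KS2} they showed that this identity can fail for small $\alpha$, and that in all cases
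\begin{equation}\label{eq:KS-bound}
\gap_{\rm SIP}(G,\alpha)\ \ge\ \frac{1}{54\,(6e)^{\alpha_{\max}}}\,\frac{\alpha_{\min}\,\alpha_{\rm ratio}\,c_{\min}}{|V|^2\diam(G)} .
\end{equation}
Here $\alpha_{\rm ratio}=\alpha_{\min}/\alpha_{\max}$, and $c_{\min}$ is the least positive conductance. Their proof of \eqref{eq:KS-bound} diagonalizes SIP on the complete graph and transfers the result to $G$, using two kinds of paths, a two-dimensional flow, and a count of overlaps.

We prove $\gap_{\rm SIP}\ge\gap_{\rm RW}/|V|$ (\textbf{Theorem \ref{th:bound}}) by a resummation of the Dirichlet form, the Cauchy--Schwarz inequality, and a one-step coupling. This gives \eqref{eq:KS-bound} with its first factor replaced by $4$.

\subsection{Comparison with two particles}
A conjecture of Caputo, formulated for SIP in \cite{KS2}, states that
\begin{equation}\label{eq:conj}
\gap_k(G,\alpha)=\gap_2(G,\alpha),\qquad k\ge2 .
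\end{equation}
Kim and Sau proved that the ratio of the two sides tends to $1$ when $k$ is fixed, $\alpha=\eps\hat\alpha$ and $\eps\to0$. They pass to a slow--fast limit and analyze the transient classes of the limiting chain. We prove \eqref{eq:conj} itself (\textbf{Theorem \ref{th:two}}), so no limiting process is needed. The failure of the one-particle identity (\textbf{Theorem \ref{th:fail}}) follows from a single test function.

\subsection{Systems with reservoirs}
For the absorbing and the reversible SIP with reservoirs, the gap is that of one killed particle for every $\alpha$ \cite{KS2}. We reprove this (\textbf{Theorem \ref{th:open}}) without the lookdown construction and the orthogonal polynomial dualities used there.

\subsection{Related work}
The closest later results concern stochastic exchange models, such as the KMP and harmonic processes. Kim, Quattropani and Sau \cite{KQS} compare their gaps with that of one particle, and Caputo, Quattropani and Sau \cite{CQS} prove the two-particle identity for them. Both works use a dual Markov process, the hidden parameter model. The corresponding operator for SIP has second-order part $\sum c_{xy}(\theta_x-\theta_y)^2\partial_{\theta_x}\partial_{\theta_y}$, so it is not a Markov generator. Lower bounds can still be carried over to SIP by comparison (Remark \ref{rem:HP}), but we know of no earlier proof of \eqref{eq:conj}. No result of \cite{KS2,KQS,CQS} is used in our proofs. The classical tools that we borrow are credited in Section \ref{sec:outline}.

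\subsection{Organization of the paper}
Section \ref{sec:setting} states the results on the conservative SIP. Section \ref{sec:bound} contains the whole proof of the lower bound. Section \ref{sec:two} proves the two-particle identity and gives the counterexample. Section \ref{sec:open} treats reservoirs.

\section{Conservative SIP. Setting and main results}\label{sec:setting}

\subsection{Model}
Let $G$ be connected, with $|V|\ge2$ and $c_{xx}=0$. On $\Xi_k=\{\eta\in\N_0^V:|\eta|=k\}$, where $|\eta|=\sum_x\eta_x$, the generator of SIP is
\[
L_kf(\eta)=\sum_{x,y\in V}c_{xy}\,\eta_x(\alpha_y+\eta_y)\big(f(\eta-\delta_x+\delta_y)-f(\eta)\big).
\]
With $(s)_n=s(s+1)\cdots(s+n-1)$, set
\[
a=\sum_{x}\alpha_x,\qquad \pi_x=\frac{\alpha_x}{a},\qquad w(\eta)=\prod_{x}\frac{(\alpha_x)_{\eta_x}}{\eta_x!},\qquad Z_k=\frac{(a)_k}{k!}.
\]
Since $(\zeta_x+1)\,w(\zeta+\delta_x)=(\alpha_x+\zeta_x)\,w(\zeta)$, the probability measure $\mu_k=w/Z_k$ on $\Xi_k$ is reversible, with Dirichlet form
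\begin{equation}\label{eq:form}
\cE_k(f)=\sum_{xy}c_{xy}\sum_{\zeta\in\Xi_{k-1}}\frac{w(\zeta)}{Z_k}\,(\alpha_x+\zeta_x)(\alpha_y+\zeta_y)\big(f(\zeta+\delta_x)-f(\zeta+\delta_y)\big)^2 .
\end{equation}
Throughout, $\sum_{xy}$ runs over unordered pairs of distinct sites. The gap $\gap_k=\gap_k(G,\alpha)$ is the largest $\lambda$ such that $\cE_k(f)\ge\lambda\Var_{\mu_k}(f)$ for all $f$.

\begin{remark}[Monotonicity in $k$]\label{rem:mono}
It is known \cite{KS1} that $\gap_{k+1}\le\gap_k$ for $k\ge1$. To see this, encode $f$ by the polynomial $\sum_\eta f(\eta)\prod_x z_x^{\eta_x}/\eta_x!$. Then every $L_k$ acts as
\[
\sum_{xy}c_{xy}\big\{(\alpha_xz_y-\alpha_yz_x)(\partial_{z_x}-\partial_{z_y})+z_xz_y(\partial_{z_x}-\partial_{z_y})^2\big\}.
\]
This operator commutes with multiplication by $\sum_xz_x$, so each eigenvalue of $L_k$ is an eigenvalue of $L_{k+1}$.
\end{remark}

\subsection{Main results}
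The next three theorems imply, in the same order, the three theorems of \cite[Section 2]{KS2}.

\begin{theorem}\label{th:bound}
For every $G$ and $\alpha$,
\[
\gap_{\rm SIP}(G,\alpha)\ \ge\ \frac{\gap_{\rm RW}(G,\alpha)}{|V|}\ \ge\ \frac{4\,\alpha_{\min}\,\alpha_{\rm ratio}\,c_{\min}}{|V|^2\diam(G)} .
\]
\end{theorem}

\begin{theorem}\label{th:two}
For every $G$, $\alpha$ and $k\ge2$, we have $\gap_k(G,\alpha)=\gap_2(G,\alpha)$.
\end{theorem}

\begin{theorem}\label{th:fail}
Let $V=\{1,\dots,N\}^2$ with $N\ge5$. Let $c_{xy}=1$ if $x\ne y$ share a row or a column, and $c_{xy}=0$ otherwise. For $\hat\alpha\equiv1$,
\[
\lim_{\eps\to0}\frac{\gap_2(G,\eps\hat\alpha)}{\gap_1(G,\eps\hat\alpha)}\ \le\ \frac4N\ <\ 1 .
\]
\end{theorem}

\subsection{Outline of the proofs}\label{sec:outline}
One can sample $\mu_k$ by drawing an Ewens partition $\sigma$ of the particles and placing its blocks independently according to $\pi$ \cite{BM,Pit}. The variance of $f$ then splits into a part due to the positions and a part due to $\sigma$.

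The main observation is that $\cE_k$ dominates the Dirichlet form of the dynamics in which whole blocks move as independent random walks. This controls the first part of the variance. It is a block version of the reduction to one moving particle in \cite{HS,KS1}.

For Theorem \ref{th:bound}, we show that the first part is at least a fraction $1/|V|$ of the total. This is a gap estimate for a weighted form of Jerrum's Burnside process \cite{Dia,DZ}. We adapt the coupling of Aldous and Fill \cite{AF} for that process, and turn contraction into an eigenvalue bound in the usual way \cite{Chen}.

For Theorem \ref{th:two}, we control the second part by the two-particle Poincar\'e inequality. Its test function is an average over pairs of blocks, built from the Hoeffding decomposition \cite{Hoe} of $f$. The weights come from a split--merge chain of the type studied in \cite{Ber,Bert}. They are estimated by the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta \cite{BCDP}.

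\section{Proof of Theorem \ref{th:bound}}\label{sec:bound}

\subsection{Ewens partitions}\label{sec:ewens}
The Ewens law with parameter $s>0$ gives a partition $\sigma$ of an $n$-element set the probability
\[
\frac1{(s)_n}\prod_{B\in\sigma}s\,(|B|-1)!\,.
\]
Inserting a new element multiplies the product by $s$ if it forms a singleton, and by $|B|$ if it joins $B$. These factors add up to $s+n$. Hence the law has total mass one and is \emph{consistent}: deleting an element from an Ewens partition leaves an Ewens partition.

Under $\P$, let $\sigma$ be an Ewens partition of $[k]=\{1,\dots,k\}$ with parameter $a$. Given $\sigma$, let $(Y_B)_{B\in\sigma}$ be independent with law $\pi$. Put $X_l=Y_B$ for $l\in B$, and $\eta=\sum_l\delta_{X_l}$. An outcome $(\sigma,Y)$ has probability $\prod_B\alpha_{Y_B}(|B|-1)!/(a)_k$. Grouping the factors by site gives the first two facts below.
\begin{enumerate}[(E1)]
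\item Given $X$, the partition $\sigma$ is the union of independent Ewens partitions of the sets $\{l:X_l=x\}$, with parameters $\alpha_x$.
\item A value of $X$ has probability $\prod_x(\alpha_x)_{\eta_x}/(a)_k$. Hence $\eta$ has law $\mu_k$.
\item Let $n\ge1$ and $\xi\in\Xi_{k-n}$. The expected number of blocks of size $n$ such that the other particles form the configuration $\xi$ is
\[
\binom kn\,a\,(n-1)!\;\frac{(k-n)!\,w(\xi)}{(a)_k}=\frac an\,\frac{w(\xi)}{Z_k}.
\]
For ordered pairs of distinct blocks of sizes $i$ and $n-i$, the same count gives $\frac{a^2}{i(n-i)}\frac{w(\xi)}{Z_k}$.
\end{enumerate}
In (E3) we chose the labels of the block, summed over its position, and used (E2) for the remaining $k-n$ labels.

For $f:\Xi_k\to\R$, define
\[
f_\sigma(Y)=f\Big(\sum_{B\in\sigma}|B|\,\delta_{Y_B}\Big),\qquad m(\sigma)=\E[f(\eta)\mid\sigma].
\]
Means and variances of functions on a power of $V$ always refer to the product of copies of $\pi$. By (E2),
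\begin{equation}\label{eq:var}
\Var_{\mu_k}(f)=\E\Var(f_\sigma)+\Var_\P(m).
\end{equation}

\subsection{Moving whole blocks}\label{sec:blocks}
For a function $\varphi$ of $Y\in V^I$, with $I$ finite, let
\[
\cD(\varphi)=a\sum_{i\in I}\sum_{xy}c_{xy}\,\pi_x\pi_y\;\pi^{\otimes I}\Big[\big(\varphi|_{Y_i=x}-\varphi|_{Y_i=y}\big)^2\Big].
\]
This is the Dirichlet form of independent random walks with rates $c_{xy}\alpha_y$. Their eigenvalues are sums of one-particle eigenvalues, so
\begin{equation}\label{eq:tensor}
\cD(\varphi)\ge\gap_{\rm RW}\Var(\varphi).
\end{equation}

\begin{lemma}\label{lem:blocks}
For every $f:\Xi_k\to\R$, we have $\cE_k(f)\ge\E\,\cD(f_\sigma)$.
\end{lemma}

\begin{proof}
For $\zeta_x\ge1$ we have $\zeta_x\,w(\zeta)=(\alpha_x+\zeta_x-1)\,w(\zeta-\delta_x)$. Induction on $\zeta_x$ gives
\begin{equation}\label{eq:hockey}
(\alpha_x+\zeta_x)\,w(\zeta)=\alpha_x\sum_{i=0}^{\zeta_x}w(\zeta-i\delta_x).
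\end{equation}
Use this in \eqref{eq:form} at $x$, with index $i$, and at $y$, with index $j$. Substituting $\xi=\zeta-i\delta_x-j\delta_y$ and $n=i+j+1$, we get
\begin{equation}\label{eq:segments}
\cE_k(f)=\sum_{xy}c_{xy}\,\alpha_x\alpha_y\sum_{n=1}^k\sum_{\xi\in\Xi_{k-n}}\frac{w(\xi)}{Z_k}\;\sum_{i=0}^{n-1}(g_{i+1}-g_i)^2 ,
\end{equation}
where $g_i=f(\xi+i\delta_x+(n-i)\delta_y)$. On the other hand, (E3) gives
\begin{equation}\label{eq:blockform}
\E\,\cD(f_\sigma)=\sum_{xy}c_{xy}\,\alpha_x\alpha_y\sum_{n=1}^k\sum_{\xi\in\Xi_{k-n}}\frac{w(\xi)}{Z_k}\;\frac{(g_n-g_0)^2}{n}.
\end{equation}
The Cauchy--Schwarz inequality compares the two sums term by term.
\end{proof}

\subsection{The variance due to the partition}

\begin{lemma}\label{lem:coupling}
For every $f:\Xi_k\to\R$, we have $\Var_\P(m)\le(1-1/|V|)\Var_{\mu_k}(f)$.
\end{lemma}

\begin{proof}
For $F:V^k\to\R$, let $TF(X)=\E\big[\,\E[F(X)\mid\sigma]\bigm|X\big]$. The operator $T$ is self-adjoint for the law of $X$, and $\langle F,TF\rangle=\E\big[\E[F(X)\mid\sigma]^2\big]$. It therefore suffices to show that every nonconstant eigenfunction of $T$ has eigenvalue at most $1-1/|V|$.

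By (E1), $T$ is the following Markov step: draw an Ewens partition of the particles at each site, then send each block to an independent site with law $\pi$. Let $\mathbf x,\mathbf x'\in V^k$ differ only in coordinate $l$. Add to $\mathbf x$ a particle $l'$ at $x'_l$, and perform this step on all $k+1$ particles. By consistency, deleting $l'$ gives a step from $\mathbf x$. Likewise, deleting $l$ and renaming $l'$ as $l$ gives a step from $\mathbf x'$.

The two outcomes agree outside coordinate $l$. Since $l$ and $l'$ start at different sites, they lie in different blocks. So they land on the same site with probability $\sum_x\pi_x^2\ge1/|V|$. Let $\Lip(F)$ be the largest change of $F$ when one coordinate is changed. We have shown that $\Lip(TF)\le(1-1/|V|)\Lip(F)$, and $\Lip(F)>0$ for nonconstant $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
By Lemma \ref{lem:blocks} and \eqref{eq:tensor}, and then by \eqref{eq:var} and Lemma \ref{lem:coupling},
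\[
\cE_k(f)\ \ge\ \gap_{\rm RW}\,\E\Var(f_\sigma)\ \ge\ \frac{\gap_{\rm RW}}{|V|}\,\Var_{\mu_k}(f).
\]
This is the first inequality. For the second, take $\varphi:V\to\R$ and apply Cauchy--Schwarz along a shortest path from a minimum point of $\varphi$ to a maximum point:
\[
\cD(\varphi)\ \ge\ \frac{c_{\min}\,\alpha_{\min}^2}{a}\,\frac{(\max\varphi-\min\varphi)^2}{\diam(G)}\ \ge\ \frac{4\,c_{\min}\,\alpha_{\min}^2}{|V|\,\alpha_{\max}\diam(G)}\,\Var(\varphi).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:HP}
The sum \eqref{eq:blockform} is the Dirichlet form of the discrete harmonic process with conductances $c_{xy}\alpha_x\alpha_y$. So the estimate of \cite{KQS} for that process, combined with Lemma \ref{lem:blocks}, also gives a bound that is linear in the diffusivity. For small $\alpha$, its factor in front of $\gap_{\rm RW}$ is about $\min_{c_{xy}>0}(\pi_x+\pi_y)$. This can be of order $\alpha_{\rm ratio}/|V|$, where Lemma \ref{lem:coupling} gives $1/|V|$.
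\end{remark}

\section{Proofs of Theorems \ref{th:two} and \ref{th:fail}}\label{sec:two}

Put $\lambda=\gap_2$. By Remark \ref{rem:mono}, Theorem \ref{th:two} amounts to $\gap_k\ge\lambda$. The same remark gives $\lambda\le\gap_{\rm RW}$, so by \eqref{eq:tensor} the quadratic form
\[
\cQ(\varphi)=\cD(\varphi)-\lambda\Var(\varphi)
\]
is nonnegative on every power of $V$. On $V^2$ we also use the nonnegative form
\[
\cR(\varphi)=\sum_{xy}c_{xy}\,\pi_x\pi_y\big(\varphi(x,x)+\varphi(y,y)-\varphi(x,y)-\varphi(y,x)\big)^2 .
\]
We write $\sum_{BC}$ for one half of the sum over ordered pairs of distinct blocks of $\sigma$.

\subsection{Pairs of blocks}
For distinct $B,C\in\sigma$, define the Hoeffding components of $f_\sigma$ by
\begin{align*}
h_{\sigma,B}(x)&=\E[f(\eta)\mid\sigma,\,Y_B=x]-m(\sigma),\\
q_{\sigma,B,C}(x,y)&=\E[f(\eta)\mid\sigma,\,Y_B=x,\,Y_C=y]-m(\sigma)-h_{\sigma,B}(x)-h_{\sigma,C}(y).
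\end{align*}
They have mean zero in each variable. Set
\[
S_1=\E\sum_B\cQ(h_{\sigma,B}),\qquad S_2=\E\sum_{BC}(\cQ+\cR)(q_{\sigma,B,C}).
\]
The next lemma recovers part of what Cauchy--Schwarz discarded in Lemma \ref{lem:blocks}.

\begin{lemma}\label{lem:pairs}
For every $f:\Xi_k\to\R$,
\[
\cE_k(f)-\lambda\Var_{\mu_k}(f)\ \ge\ S_1+S_2-\lambda\Var_\P(m),
\]
with equality if $k=2$.
\end{lemma}

\begin{proof}
Let $b_i=i(n-i)$. We claim that, for all real $g_0,\dots,g_n$,
\begin{equation}\label{eq:hardy}
\sum_{i=0}^{n-1}(g_{i+1}-g_i)^2-\frac{(g_n-g_0)^2}{n}\ \ge\ \frac12\sum_{i=1}^{n-1}\frac{(g_0+g_n-g_i-g_{n-i})^2}{b_i}.
\end{equation}
Neither side changes when an affine function of $i$ is added to $g$, so assume $g_0=g_n=0$. For $n\le2$ the two sides are equal. In general, the right side is at most $2\sum_{i=1}^{n-1}g_i^2/b_i$. Since $b_{i-1}+b_{i+1}=2b_i-2$, expanding the squares gives
\[
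\sum_{i=0}^{n-1}(g_{i+1}-g_i)^2-2\sum_{i=1}^{n-1}\frac{g_i^2}{b_i}=\sum_{i=1}^{n-2}b_ib_{i+1}\Big(\frac{g_{i+1}}{b_{i+1}}-\frac{g_i}{b_i}\Big)^2\ge0 ,
\]
which proves \eqref{eq:hardy}.

Subtract \eqref{eq:blockform} from \eqref{eq:segments} and apply \eqref{eq:hardy}. By the count of pairs in (E3), the resulting lower bound is $\E\sum_{BC}\cR(f_\sigma)$, where $\cR$ acts on the variables $(Y_B,Y_C)$ with the other positions frozen. The form $\cR$ is convex, and it is unchanged when functions of one variable are added to its argument. Averaging over the other positions therefore gives
\[
\cE_k(f)\ \ge\ \E\,\cD(f_\sigma)+\E\sum_{BC}\cR(q_{\sigma,B,C}).
\]

Now expand $f_\sigma$ in products of orthonormal eigenfunctions of the random walk. Such products are orthogonal for $\cQ$. Those that are nonconstant exactly in $Y_B$ add up to $h_{\sigma,B}$, and those that are nonconstant exactly in $Y_B,Y_C$ add up to $q_{\sigma,B,C}$. As $\cQ\ge0$,
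\[
\cQ(f_\sigma)\ \ge\ \sum_B\cQ(h_{\sigma,B})+\sum_{BC}\cQ(q_{\sigma,B,C}).
\]
The last two displays and \eqref{eq:var} prove the inequality. If $k=2$, then $n\le2$ and there are at most two blocks, so every step is an equality.
\end{proof}

We shall use the two-particle Poincar\'e inequality in the following form.

\begin{lemma}\label{lem:two}
Let $H:V\to\R$ have mean zero, and let $q:V^2\to\R$ be symmetric with mean zero in each variable. Suppose that $M\in\R$ satisfies $q(x,x)+H(x)+M=0$ for all $x$. Then
\[
\lambda M^2\ \le\ \frac{a+1}{a+2}\,\cQ(H)+(a+1)\,(\cQ+\cR)(q).
\]
\end{lemma}

\begin{proof}
Take $k=2$ and $f(\delta_x+\delta_y)=q(x,y)+\frac{H(x)+H(y)}{a+2}$. With probability $\frac a{a+1}$ there are two blocks. In that case $m=0$, both components $h$ equal $\frac H{a+2}$, and the pair component is $q$. With probability $\frac1{a+1}$ there is one block, and then $m=-M$ and $h=-\frac{aH}{a+2}$. Thus
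\[
S_1=\frac{a\,\cQ(H)}{(a+1)(a+2)},\qquad S_2=\frac{a\,(\cQ+\cR)(q)}{a+1},\qquad\Var_\P(m)=\frac{aM^2}{(a+1)^2}.
\]
Since $\lambda=\gap_2$, the equality case of Lemma \ref{lem:pairs} gives $\lambda\Var_\P(m)\le S_1+S_2$. This is the claim.
\end{proof}

\subsection{A split--merge chain}
On the partitions of a finite set, let $K$ generate the chain with the following moves.
\begin{itemize}
\item Each pair of blocks $\{B,C\}$ merges at rate $1$. We call the new partition $\sigma^{BC}$.
\item Each block splits into a given unordered pair of parts, of sizes $i,j\ge1$, at rate $a\beta(i,j)$, where $\beta(i,j)=\frac{(i-1)!\,(j-1)!}{(i+j-1)!}$.
\end{itemize}
This chain does not involve $G$. It is irreducible and satisfies detailed balance for the Ewens law with parameter $a$. With $\nabla_{BC}u(\sigma)=u(\sigma)-u(\sigma^{BC})$, its Dirichlet form is
\begin{equation}\label{eq:K-form}
\E[v\,(-Ku)]=\E\sum_{BC}\nabla_{BC}u\;\nabla_{BC}v .
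\end{equation}
Since $\beta(i+1,j)+\beta(i,j+1)=\beta(i,j)$, the generator is \emph{consistent}: on functions of the restriction of $\sigma$ to a subset, it acts as the generator $K$ of that subset.

\begin{lemma}\label{lem:K-gap}
On the partitions of $[k]$, every nonzero eigenvalue of $-K$ is at least $a+1$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ there is no nonzero eigenvalue, so let $k\ge2$. Let $U$ be spanned by the functions that depend only on the restriction of $\sigma$ to $[k]\setminus\{l\}$, for some $l$. By consistency, $U$ is spanned by eigenfunctions of chains on $k-1$ elements, and the induction hypothesis covers their eigenvalues. It remains to bound an eigenvalue $\kappa$ of $-K$ on the quotient by $U$. It is real, by reversibility.

Let $I_lv(\sigma)$ be the value of $v$ after $l$ is made a singleton, and put
\[
K'=K-\frac ak\sum_l(I_l-1).
\]
Each $I_l$ has range in $U$, so $K'=K+a$ modulo $U$. Thus $\kappa-a$ is an eigenvalue of $-K'$ modulo $U$. Since $U$ contains the constants and $K'1=0$, it is also an eigenvalue modulo constants. That is, some nonconstant real $v$ satisfies
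\[
-K'v=(\kappa-a)\,v+\text{const}.
\]
As $I_1\cdots I_kv$ is constant, we can fix $l$ with $I_lv\ne v$.

Add a new element $l'$. Define $K'$ on the partitions of $[k]\cup\{l'\}$ by the same formula, with the same coefficient $a/k$ and the sum over all $k+1$ elements. This is a Markov generator. Indeed, $K$ detaches a given element from a block of size $3\le n\le k+1$ at rate $\frac a{n-1}\ge\frac ak$, and it splits a block of size two at rate $a\ge\frac{2a}k$. Moreover $K'$ is consistent, because $K$ and $\sum_l(I_l-1)$ are. Hence the function
\[
F(\tau)=v(\tau\text{ with $l'$ deleted})-v(\tau\text{ with $l$ deleted and $l'$ renamed $l$})
\]
satisfies $-K'F=(\kappa-a)F$.

When $l'$ is a singleton, $F$ equals $v-I_lv$, so $F\not\equiv0$. When $l$ and $l'$ share a block, $F=0$. After changing the sign of $v$ if necessary, $F$ has a positive maximum at some $\tau$. No move from $\tau$ increases $F$. The merger of the blocks of $l$ and $l'$ has rate $1$ and brings $F$ to zero. Therefore $(\kappa-a)F(\tau)=-K'F(\tau)\ge F(\tau)$, and $\kappa\ge a+1$.
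\end{proof}

A merger \emph{uses} the two blocks that it merges, and a split uses the block that it splits. Fix a function $u$ on partitions. For a move $\gamma$ from $\sigma$ to $\gamma\sigma$ with rate $r_\gamma$, and for $B\in\sigma$, put
\[
t_\gamma(\sigma)=r_\gamma\big(u(\sigma)-u(\gamma\sigma)\big),\qquad W_B(\sigma)=\sum_{\gamma\text{ uses }B}t_\gamma(\sigma).
\]

\begin{lemma}\label{lem:bochner}
For every $u$, we have $\ \E\sum_BW_B^2\le\E[(Ku)^2]+\E\sum_{BC}(\nabla_{BC}u)^2$.
\end{lemma}

\begin{proof}
In $\sum_BW_B^2$, the product $t_\gamma t_{\gamma'}$ appears once for each block used by both moves. There are two such blocks if $\gamma=\gamma'$ is a merger, and at most one otherwise. Since $\sum_\gamma t_\gamma=-Ku$,
\[
\sum_BW_B^2=(Ku)^2+\sum_{BC}(\nabla_{BC}u)^2-\sum_{\gamma\perp\gamma'}t_\gamma t_{\gamma'},
\]
where the last sum runs over ordered pairs of moves that use no common block. We show that this sum has nonnegative mean.

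Two such moves commute, and neither changes the rate of the other. Replacing one or both by their inverses groups the triples $(\sigma,\gamma,\gamma')$ in fours, one at each corner of the square $\sigma,\gamma\sigma,\gamma'\sigma,\gamma\gamma'\sigma$. By detailed balance, the weight $\P(\sigma)\,r_\gamma r_{\gamma'}$ is the same for all four. Their total contribution is
\[
\P(\sigma)\,r_\gamma r_{\gamma'}\big(u(\sigma)-u(\gamma\sigma)-u(\gamma'\sigma)+u(\gamma\gamma'\sigma)\big)^2\ge0 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{th:two}]
Let $f:\Xi_k\to\R$ have mean zero, and put $M=\E[m^2]=\Var_\P(m)$. By Lemma \ref{lem:pairs} it suffices to show $\lambda M\le S_1+S_2$. Since $S_1,S_2\ge0$, we may assume $M>0$.

Let $u$ solve $-Ku=m$. By \eqref{eq:K-form} and Lemmas \ref{lem:K-gap} and \ref{lem:bochner},
\begin{equation}\label{eq:weights}
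\E\sum_{BC}(\nabla_{BC}u)^2=\E[um]\le\frac M{a+1},\qquad\quad\E\sum_BW_B^2\le\frac{a+2}{a+1}\,M .
\end{equation}
Define
\[
q=\E\sum_{BC}\nabla_{BC}u\;q_{\sigma,B,C},\qquad
H=\E\sum_{BC}\nabla_{BC}u\;\big(h_{\sigma,B}+h_{\sigma,C}-h_{\sigma^{BC},B\cup C}\big).
\]
The function $q$ is symmetric, because $q_{\sigma,C,B}(x,y)=q_{\sigma,B,C}(y,x)$. Both $q$ and $H$ have mean zero in each variable.

Placing $B$ and $C$ at $x$ gives the same configuration as placing the single block $B\cup C$ at $x$. Averaging over the positions of the other blocks, we get
\[
q_{\sigma,B,C}(x,x)+\big(h_{\sigma,B}+h_{\sigma,C}-h_{\sigma^{BC},B\cup C}\big)(x)+\nabla_{BC}m(\sigma)=0 .
\]
Multiply by $\nabla_{BC}u$ and apply $\E\sum_{BC}$. By \eqref{eq:K-form}, the result is $q(x,x)+H(x)+M=0$. So Lemma \ref{lem:two} applies.

If $\gamma$ is the split that takes $\sigma^{BC}$ back to $\sigma$, detailed balance gives $-\P(\sigma)\nabla_{BC}u(\sigma)=\P(\sigma^{BC})\,t_\gamma(\sigma^{BC})$. Collecting the coefficient of each $h_{\sigma,B}$ in $H$, we find
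\[
H=\E\sum_BW_B\,h_{\sigma,B}.
\]
Cauchy--Schwarz for the nonnegative forms $\cQ$ and $\cQ+\cR$, together with \eqref{eq:weights}, now yields
\[
\cQ(H)\le\frac{a+2}{a+1}\,M\,S_1,\qquad(\cQ+\cR)(q)\le\frac M{a+1}\,S_2 .
\]
By Lemma \ref{lem:two}, $\lambda M^2\le M(S_1+S_2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fail}]
Let $\alpha\equiv\eps$, so that $a=N^2\eps$. The two coordinates of a single particle are independent walks on the complete graph with $N$ vertices. Hence $\gap_1=N\eps$.

Let $A\subset\Xi_2$ be the event that the two particles share neither a row nor a column. From any configuration in $A$, each particle has exactly two jumps that leave $A$, each of rate $\eps$. So $\cE_2(\mathbf 1_A)=4\eps\,\mu_2(A)$. The two particles form one block with probability $1/(a+1)$, so $1-\mu_2(A)\ge1/(a+1)$. Therefore
\[
\frac{\gap_2}{\gap_1}\ \le\ \frac{4\eps}{N\eps\,(1-\mu_2(A))}\ \le\ \frac4N\,(1+N^2\eps).
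\]
Finally, the entries of $L_2$ are affine in $\eps$. The ratio is thus a bounded semialgebraic function of $\eps$, and so it has a limit as $\eps\to0$.
\end{proof}

\section{Non-conservative SIP}\label{sec:open}

\subsection{Model and result}
Fix a nonzero $\omega\in[0,\infty)^V$ and $\varrho\ge0$. In addition to the jumps of SIP, each particle at $x$ is now removed at rate $\omega_x(1+\varrho)$, and a particle is created at $x$ at rate $\omega_x\varrho\,(\alpha_x+\eta_x)$.

For $\varrho=0$, let $\gap_k(G,\alpha,\omega)$ be the smallest eigenvalue of $-L_k+\sum_x\omega_x\eta_x$ on $\Xi_k$. Write $\lambda_\omega=\gap_1(G,\alpha,\omega)$ for the gap of the killed random walk.

For $\varrho>0$, put $p=\varrho/(1+\varrho)$. The process is reversible for $\nu(\eta)=(1-p)^ap^{|\eta|}w(\eta)$ on $\N_0^V$, with Dirichlet form
\begin{equation}\label{eq:open-form}
\cE(f)=\sum_{k\ge1}\nu(\Xi_k)\,\cE_k(f)+\varrho\sum_x\omega_x\,\nu\Big[(\alpha_x+\eta_x)\big(f(\eta+\delta_x)-f(\eta)\big)^2\Big].
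\end{equation}
Let $\gap_{\rm SIP}(G,\alpha,\omega,\varrho)$ be its gap in $L^2(\nu)$.

The following theorem contains the two gap identities of \cite[Section 6]{KS2}. That section also constructs generalized eigenfunctions for nonconstant reservoir densities, which we do not need and do not reprove.

\begin{theorem}\label{th:open}
For all $G$, $\alpha$, $\omega\neq0$ and $\varrho>0$,
\[
\inf_{k\ge1}\gap_k(G,\alpha,\omega)=\lambda_\omega\qquad\text{and}\qquad\gap_{\rm SIP}(G,\alpha,\omega,\varrho)=\lambda_\omega .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{th:open}}
Let $\psi>0$ be the Perron--Frobenius eigenfunction with $(-L_1+\omega)\psi=\lambda_\omega\psi$, and put $F(\eta)=\sum_x\eta_x\psi(x)$. The terms $c_{xy}\eta_x\eta_y$ cancel by symmetry, so $L_kF=\sum_x\eta_xL_1\psi(x)$. Hence
\[
\Big(-L_k+\sum_x\omega_x\eta_x\Big)F=\lambda_\omega F+\sum_x\omega_x\eta_x\big(F-\psi(x)\big)\ \ge\ \lambda_\omega F .
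\]
Taking the $\mu_k$-inner product with the positive principal eigenfunction of this self-adjoint operator gives $\gap_k(G,\alpha,\omega)\ge\lambda_\omega$. This proves the first identity.

For $\varrho>0$, the generator maps $F$ to $-\lambda_\omega F+\varrho\sum_x\omega_x\alpha_x\psi(x)$. Since $\nu$ has exponential tails, $F-\nu[F]$ is an eigenfunction in $L^2(\nu)$. So the gap is at most $\lambda_\omega$.

For the converse we use the Poisson Poincar\'e inequality \cite[Chapter 18]{LP}. It states that, if $N=(N_j)$ is a countable family of independent Poisson variables with means $s_j$, and $\Phi(N)$ is square integrable, then
\[
\Var\Phi(N)\le\sum_js_j\,\E\big[(\Phi(N+\delta_j)-\Phi(N))^2\big].
\]
Under $\nu$ the $\eta_x$ are independent, and
\[
\nu[z^{\eta_x}]=\Big(\frac{1-p}{1-pz}\Big)^{\alpha_x}=\exp\sum_{n\ge1}\frac{\alpha_xp^n}{n}(z^n-1).
\]
So we may write $\eta_x=\sum_nnN_{x,n}$, with independent Poisson variables $N_{x,n}$ of means $\alpha_xp^n/n$. For $f\in L^2(\nu)$, set $d_n(x)=f(\eta+n\delta_x)-f(\eta)$. The Poisson inequality and the variational formula for $\lambda_\omega$ give
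\begin{align*}
\lambda_\omega\Var_\nu(f)&\le\sum_{n\ge1}\frac{p^n}{n}\,\nu\Big[\lambda_\omega\sum_x\alpha_x\,d_n(x)^2\Big]\\
&\le\sum_{n\ge1}\frac{p^n}{n}\,\nu\Big[\sum_{xy}c_{xy}\,\alpha_x\alpha_y\big(d_n(x)-d_n(y)\big)^2+\sum_x\omega_x\alpha_x\,d_n(x)^2\Big].
\end{align*}
By \eqref{eq:blockform} and Lemma \ref{lem:blocks}, applied with $k=|\eta|+n$, the terms containing $c_{xy}$ add up to at most $\sum_k\nu(\Xi_k)\,\cE_k(f)$. For the other terms, use Cauchy--Schwarz, the identity $\sum_{n>i}p^n=\varrho\,p^i$, and then \eqref{eq:hockey}:
\begin{align*}
\alpha_x\sum_{n\ge1}\frac{p^n}{n}\,\nu[d_n(x)^2]&\le\varrho\,\alpha_x\sum_{i\ge0}p^i\,\nu\Big[\big(f(\eta+(i+1)\delta_x)-f(\eta+i\delta_x)\big)^2\Big]\\
&=\varrho\,\nu\Big[(\alpha_x+\eta_x)\big(f(\eta+\delta_x)-f(\eta)\big)^2\Big].
\end{align*}
In view of \eqref{eq:open-form}, we obtain $\lambda_\omega\Var_\nu(f)\le\cE(f)$. \qed

\end{document}
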